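\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsfonts,amssymb,amsmath,enumerate}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ab}{\mathbb{A}}
\newcommand{\Tcal}{\mathcal{T}}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\Zcal}{\mathcal{Z}}
\newcommand{\Bcal}{\mathcal{B}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Leb}{\mathrm{m}_2}
\newcommand{\I}{\mathrm{I}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\V}{\mathrm{V}}
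\newcommand{\E}{\mathrm{E}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\CT}{\mathrm{C}}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\supp}{supp}

\title{The P\'olya-Tchebotarev problem with multivalued external fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The weighted P\'olya-Tchebotarev problem asks for a contour of largest equilibrium energy in a given family. Alves and Silva solved it for external fields $\re\Phi$ where $\Phi'$ is rational with real residues, $\Phi$ has a pole at infinity, and the contours realize prescribed connections between fixed points and sectors at infinity.

We treat every rational $\Phi'$. The residues may be complex, so the field is in general multivalued, and the contours range over an arbitrary homology class on a covering of the punctured sphere. We give a necessary and sufficient condition for the problem to have a solution. When it holds, the solution is described by a uniquely determined quadratic differential and satisfies a stability inequality with a sharp constant. Its equilibrium measure is unique unless some of the residues add up to $1/2$, and it is always unique for homotopy classes of arcs.
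\end{abstract}

\tableofcontents

\section{Introduction}

Which continuum containing a given finite subset of the plane has the least logarithmic capacity? This question of P\'olya and Tchebotarev \cite{Polya} was answered by Lavrentieff and Gr\"otzsch, and Stahl \cite{Stahl} extended the answer to the sets that govern Pad\'e approximation. Capacity decreases as the equilibrium energy grows, so the question is a max-min problem. Its weighted form, for a family $\Tcal$ of contours and an external field $\phi=\re\Phi$, is
\begin{equation}\label{eq:intro}
\sup_{\Gamma\in\Tcal}\ \inf_{\supp\mu\subset\Gamma}\left(\iint\log\frac1{|z-w|}\,\dd\mu(z)\,\dd\mu(w)+2\int\phi\,\dd\mu\right),
\end{equation}
where $\mu$ runs over probability measures.

The interest of \eqref{eq:intro} comes largely from polynomials $p_n$ with the non-hermitian orthogonality
\begin{equation}\label{eq:OP}
\int_\Gamma p_n(z)z^k\ee^{-2n\Phi(z)}\,\dd z=0,\qquad k=0,\dots,n-1.
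\end{equation}
Here $\Gamma$ may be deformed freely. Gonchar and Rakhmanov \cite{GR} showed, under suitable hypotheses, that the zeros of $p_n$ follow the equilibrium measure of a contour with a symmetry called the S-property. One looks for such a contour among the maximizers of \eqref{eq:intro}.

Rakhmanov \cite{Rak} proved an existence theorem for fields that are harmonic off a finite set. It assumes, among other things, that $\Tcal$ is closed in the Hausdorff metric and that the supremum is finite. Kuijlaars and Silva \cite{KS} adapted the method to polynomial fields. The work closest to ours is that of Alves and Silva \cite{AS}, who allow
$$
\Phi=\frac PQ+\sum_j\rho_j\log(z-w_j),\qquad \rho_j\in\R,\quad \deg P>\deg Q,
$$
and families defined by connections between fixed points and sectors at $\infty$. They prove that a maximizer exists and that its equilibrium measure lives on trajectories of a rational quadratic differential.

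In all these results $\phi$ is single-valued, which forces the residues of $\Phi'$ to be real. This excludes even the Jacobi weight $(1-z)^{nA}(1+z)^{nB}$ with non-real $A$ or $B$. For Laguerre and Jacobi weights with complex parameters the relevant curves were found by analyzing an explicit quadratic differential \cite{Atia,MMT}. We know of no existence theorem for general complex residues. Gupta and Wolf \cite{GW} construct quadratic differentials with complex residues, but there a measured foliation is prescribed, and in \eqref{eq:intro} it is unknown. There is also a topological limitation. The natural contours for \eqref{eq:OP} may end at finite poles or wind around them \cite{BEH}, and they cannot be deformed across them. A list of connections does not record this.

We remove these restrictions. For a first example take $\Phi=\sum_{j=1}^N\rho_j\log(z-a_j)$ with $N\ge3$ and $\rho_1,\rho_2\notin\R$. Consider arcs that spiral out of $a_1$ and into $a_2$, carrying a continuous branch of $\phi$ that tends to $+\infty$ at both ends. Our theorem shows that each homotopy class of such arcs contains a maximizer, and that all maximizers in the class have the same equilibrium measure.

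For general contours, existence and uniqueness can both fail. Rakhmanov \cite[Section~3.3]{Rak} observed that for $\phi=\rho\log|z|$ and loops around the origin, the supremum is infinite if $\rho\neq1/2$, while every circle centered at the origin is optimal if $\rho=1/2$. We prove that this example is typical of all failures. Existence fails only through a collapse of the contour, and uniqueness fails only when some residues add up to $1/2$. The paper concerns the extremal problem alone, and we make no claim about the zeros of $p_n$.

\section{Statement of results}

\subsection{External fields and potentials}

The logarithmic potential, Cauchy transform and energy of a measure $\mu$ are
$$
\U^\mu(z)=\int\log\frac1{|w-z|}\,\dd\mu(w),\qquad \CT^\mu(z)=\int\frac{\dd\mu(w)}{w-z},\qquad \I(\mu)=\int\U^\mu\,\dd\mu .
$$
We write $\Leb$ for planar Lebesgue measure.

Let $\Phi'$ be any rational function. Let $\Zcal$ consist of its finite poles and of $\infty$, and write
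$$
\Phi(z)=\frac{P(z)}{Q(z)}+\sum_{a\in\Zcal\setminus\{\infty\}}\rho_a\log(z-a),\qquad \rho_a\in\C .
$$
For $a\in\Zcal$ let $m_a\ge0$ be the order of the pole of $P/Q$ at $a$. We define $\rho_\infty$ by
\begin{equation}\label{eq:sum}
\sum_{a\in\Zcal}\rho_a=1 .
\end{equation}
A point $a\in\Zcal$ is \emph{attractive} if $m_a=0$ and $\rho_a$ is real and positive.

Put $X=\overline\C\setminus\Zcal$. Fix a covering $\Pi:Y\to X$, not necessarily finite or connected, together with a single-valued branch $\phi$ of $\re\Phi$ on $Y$. The universal covering is always a possible choice, and $Y=X$ is possible when all $\rho_a$ are real. Functions on $X$ are regarded as functions on $Y$ too. We set
$$
\psi=\phi-\tfrac12\log(1+|z|^2).
$$

A rotation $T$ of the sphere replaces $\psi$ by $\psi\circ T$ and $\Phi$ by $\Phi\circ T-\frac12\log T'$. It preserves the energies defined below and the numbers $m_a,\rho_a$. So $\infty$ plays no special role, and we assume $(m_\infty,\rho_\infty)\ne(0,0)$. This is no loss, since otherwise \eqref{eq:sum} provides a finite pole that can be rotated to $\infty$.

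\subsection{The class of admissible contours}

Fix an abelian group $\Ab$ of coefficients, for instance $\Z$ or $\C$. The following notion is modeled on Novikov's homology for multivalued functions \cite{Nov}.

\begin{definition}
A \emph{chain} is a finite or countable formal sum $\gamma=\sum b_j\gamma_j$ of distinct nonconstant paths $\gamma_j:[0,1]\to Y$, with $0\neq b_j\in\Ab$, such that for every $M$ all but finitely many $\gamma_j$ lie in $\{\psi>M\}$. Its support $|\gamma|$ is the union of its paths. A \emph{contour} is a chain whose boundary $\partial\gamma$ is a finite sum of points.

Two contours are \emph{homologous} if, for every $M$, their difference is the boundary of a finite singular $2$-chain plus a chain in $\{\psi>M\}$. Constant paths are ignored here. An \emph{admissible class} $\Tcal$ is an equivalence class of contours.
\end{definition}

All contours in $\Tcal$ have the same boundary. Its projection $\Ccal\subset X$ is the set of \emph{fixed points}. A curve along which $\psi\to+\infty$ at an open end becomes a chain after subdivision. So contours may run into any pole of $P/Q$, into a point with $\rho_a<0$, or along a spiral into a point with $\rho_a\notin\R$.

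A \emph{cross-cut} is a closed path in $Y$, or a proper path $\R\to Y$, that avoids $\partial\gamma$ and on which $\psi$ is bounded above. A cross-cut $\sigma$ meets only finitely many paths of $\gamma$. Its intersection number $\sigma\cdot\gamma\in\Ab$ is therefore defined, and depends only on the class of $\gamma$.

A contour may pass over a point on several sheets, and the charge then sits on the lowest one. Accordingly we put
$$
\phi_\gamma(z)=\min\{\phi(p):\ p\in|\gamma|,\ \Pi(p)=z\},\qquad
\I^\phi(\gamma)=\inf_\mu\left(\I(\mu)+2\int\phi_\gamma\,\dd\mu\right),
$$
and we define $\psi_\gamma$ in the same way. Here $\min\emptyset=+\infty$, and $\mu$ runs over compactly supported probability measures on $\C$. When $\Pi$ is injective on $|\gamma|$, this is the inner infimum in \eqref{eq:intro}. The empty contour has energy $+\infty$.

For $\gamma\neq0$ the sets $\{\psi_\gamma\le M\}$ are compact in $X$, and are non-polar for large $M$. So $\phi_\gamma$ is an admissible field in the sense of \cite[Theorem~I.1.3]{ST}. By that theorem $\I^\phi(\gamma)$ is finite and is attained by a unique \emph{equilibrium measure} $\mu_\gamma$, which has finite energy. Moreover, for some constant $c$, we have $\U^{\mu_\gamma}+\phi_\gamma\ge c$ outside a polar set and $\U^{\mu_\gamma}+\phi_\gamma\le c$ on $\supp\mu_\gamma$.

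One more notion is needed. Fix a small circle around each attractive point. A \emph{loop at $a$} is a compact component of the preimage in $Y$ of the circle around $a$.

\begin{definition}
Let $J$ be a set of attractive points. The class $\Tcal$ \emph{collapses onto $J$} if it contains a contour that is a linear combination, possibly empty or infinite, of loops at points of $J$. We set
$$
\tau(\Tcal)=\min\Big\{2\sum_{a\in J}\rho_a:\ \Tcal\text{ collapses onto }J\Big\}\in[0,+\infty].
$$
\end{definition}

The choice of circles is irrelevant. The zero class has $\tau=0$. We have $\tau=+\infty$ if $\Ccal\neq\emptyset$, and also if some cross-cut that avoids the loops has nonzero intersection number with the class.

\begin{example}[Homotopy classes]\label{ex:homotopy}
Let $Y$ be the universal covering of $X$, or a disjoint union of copies of it, one for each arc of a system. Arcs with the same ends in $Y$ are homologous. Every loop is a boundary, so $\tau=+\infty$ for each nonzero class.

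If $|\Zcal|\ge3$, identify the universal covering with the disc. An arc joining two different cusps then has a nonzero class. Indeed, by \eqref{eq:sum} there is a curve running into some point of $\Zcal$ along which $\psi\to-\infty$. Its lifts land on a dense subset of the circle, and joining two lifts on opposite sides of the arc gives a cross-cut with intersection number $\pm1$.
\end{example}

\begin{example}[The families of \cite{AS}]
Let all $\rho_a$ be real, $m_\infty\ge1$ and $Y=X$. A family in \cite{AS} prescribes finitely many connections, say $n$, between fixed points and sectors at $\infty$. Take $\Ab=(\Z/2)^n$, and give a curve that realizes the $i$th connection the $i$th generator as coefficient. In this way each member of the family carries a contour, provided $\psi\to+\infty$ at the singular points that it reaches. These contours fall into finitely many classes, all with $\tau=+\infty$. The theorem below solves the problem in each of these classes separately.
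\end{example}

\subsection{The main theorem}

A \emph{solution} of the max-min problem for $\Tcal$ is a contour $\gamma_0\in\Tcal$ with
\begin{equation}\label{eq:maxmin}
\I^\phi(\gamma_0)=\sup_{\gamma\in\Tcal}\I^\phi(\gamma)<+\infty .
\end{equation}
Our terminology for quadratic differentials is recalled in Appendix~\ref{app}.

\begin{theorem}\label{main}
Let $\Phi'$ be rational and let $\Tcal$ be an admissible class. If $\tau(\Tcal)<1$, the supremum in \eqref{eq:maxmin} is $+\infty$. If $\tau(\Tcal)\ge1$, there is a solution whose paths are analytic arcs. In that case there is a rational function $R$, depending only on $\Tcal$, such that every solution $\gamma_0$ and its equilibrium measure $\mu_0$ have the following properties.
\begin{enumerate}[(1)]
\item $(\CT^{\mu_0}+\Phi')^2=R$ off $\supp\mu_0$. The differential $-R\,\dd z^2$ has a pole of order $2m_a+2$ at each $a\in\Zcal$. Its other poles are simple and lie in $\Ccal\cap\supp\mu_0$.
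\item The support of $\mu_0$ is a compact subset of $X$. It is the closure of finitely many critical or closed trajectories of $-R\,\dd z^2$, on which $\dd\mu_0=\pi^{-1}|R|^{1/2}|\dd z|$.
\item For every $\gamma\in\Tcal$,
\begin{equation}\label{eq:stability}
\I^\phi(\gamma_0)-\I^\phi(\gamma)\ \ge\ \frac1{2\pi}\int_\C\min_\pm\big|\CT^{\mu_\gamma}+\Phi'\pm\sqrt R\,\big|^2\,\dd\Leb .
\end{equation}
\item All solutions have the same equilibrium measure, unless the following three conditions hold together: $R$ is the square of a rational function; $\sum_{a\in J}\rho_a=1/2$ for some $J\subset\Zcal$; and some component of $Y$ is not simply connected.
\end{enumerate}
If $\tau(\Tcal)=1$, there are infinitely many solutions with distinct equilibrium measures.
\end{theorem}

\begin{corollary}\label{cor}
If the components of $Y$ are simply connected, then the max-min problem for every nonzero class has a solution, and its equilibrium measure is unique.
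\end{corollary}

When $\tau>1$, the solution can be chosen to share all but finitely many paths with any given contour of $\Tcal$ (Proposition~\ref{prop:contour}). For the class of an arc in Example~\ref{ex:homotopy}, the solution therefore contains an arc with the same ends, and this arc is again a solution. This gives the statement made in the introduction.

The measure $\mu_0$ has the S-property: the two normal derivatives of $\U^{\mu_0}+\phi$ agree on each arc of its support, see \eqref{eq:ridge}. Proposition~\ref{prop:compare} gives a converse.

The constant in \eqref{eq:stability} cannot be improved. Take $\Phi=0$ and $\gamma_0=[-1,1]$, and let $\gamma$ go from $-1$ to $1$ covering $[-b,b]$, with $b>1$. The ratio of the two Cauchy transforms has positive real part, so the right-hand side equals $\I(\mu_\gamma-\mu_0)=\log b$. So does the left-hand side.

\subsection{Strategy}

The proofs in \cite{Rak,KS,AS} take a Hausdorff limit of contours. This is not available here, because a maximizing sequence may wander through infinitely many sheets. We take a limit of the equilibrium measures only, which live on the sphere. The key fact is that the total potentials of two contours differ by a single-valued function.

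A topological argument bounds the energies of these measures when $\tau>1$. Their limit is a critical measure in the sense of Mart\'inez-Finkelshtein and Rakhmanov \cite{MR}; the passage to the limit uses an observation that Delort \cite{Delort} made for vortex sheets. We then find a contour of the class in the set where the limiting total potential is nonnegative. If there were none, a cross-cut outside this set would meet every contour of the maximizing sequence, and we show that this is impossible.

Stability and uniqueness come from a length-area estimate along orthogonal trajectories. This is a weighted form of Jenkins' interception argument, which was used to compare Dirichlet energies and capacities by Bertola and Tovbis \cite{BT} and by Bertola \cite{Bertola}.

\subsection{Structure of the paper}

Section~\ref{sec:critical} describes critical measures and proves the comparison results. Section~\ref{sec:solve} constructs a solution and proves Theorem~\ref{main}. Appendix~\ref{app} lists the facts on quadratic differentials that we use.

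\section{Critical measures and S-contours}\label{sec:critical}

\subsection{Energy on the sphere}

Let $d(z,w)=|z-w|(1+|z|^2)^{-1/2}(1+|w|^2)^{-1/2}$ be the chordal distance, and let $k=\log(1/d)\ge0$. For measures on $\overline\C$ put
$$
\V^\mu(z)=\int k(z,w)\,\dd\mu(w),\qquad \E(\mu,\nu)=\int\V^\mu\,\dd\nu,\qquad \E(\mu)=\E(\mu,\mu).
$$
For a compactly supported probability measure on $\C$ we have $\I(\mu)+2\int\phi_\gamma\,\dd\mu=\E(\mu)+2\int\psi_\gamma\,\dd\mu$, and $\V^\mu+\psi$ differs from $\U^\mu+\phi$ by a constant. For any probability measure $\mu$ and any constant $\ell$, the function $u=\V^\mu+\psi-\ell$ is superharmonic on $Y$, and
$$
\Delta u=-2\pi\mu,\qquad 2\partial_zu=\CT^\mu+\Phi'.
$$

We use some standard facts about probability measures $\mu,\nu$ of finite energy \cite{Landkof,ST}. They do not charge polar sets, and
\begin{equation}\label{eq:dirichlet}
\E(\mu,\nu)^2\le\E(\mu)\E(\nu),\qquad \E(\mu-\nu)=\frac1{2\pi}\int|\nabla(\V^\mu-\V^\nu)|^2\,\dd\Leb .
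\end{equation}
In particular, $\E(\mu_n-\nu_n)\to0$ implies $\mu_n-\nu_n\to0$ weakly. The energy $\E$ is weakly lower semicontinuous. In a conformal chart, almost every line of a parallel family misses a given polar set, and $\V^\mu$ is absolutely continuous on almost every such line.

For a nonzero contour $\gamma$, the equilibrium conditions provide a constant $\ell_\gamma$ such that $u_\gamma=\V^{\mu_\gamma}+\psi-\ell_\gamma$ has two properties. It is nonnegative on $|\gamma|$, except over a polar set. And $\mu_\gamma$-almost every point has a lift in $|\gamma|$ at which $u_\gamma=0$. Consequently
\begin{equation}\label{eq:ell}
\I^\phi(\gamma)=2\ell_\gamma-\E(\mu_\gamma).
\end{equation}
If $u_\gamma$ is continuous, then $u_\gamma\ge0$ everywhere on $|\gamma|$, because a nonconstant path is not polar.

More generally, suppose that $\E(\mu)<\infty$ and that $\V^\mu+\psi\ge\ell$ on $|\gamma|$ except over a polar set. Expanding $\E(\nu-\mu)$ gives, for each probability measure $\nu$ of finite energy,
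\begin{equation}\label{eq:lower}
\E(\nu)+2\int\psi_\gamma\,\dd\nu\ \ge\ 2\ell-\E(\mu)+\E(\nu-\mu).
\end{equation}

\subsection{Critical measures}

The results of this subsection are variants of those in \cite{MR,KS,AS}. We include proofs because the residues are complex and the support is not known in advance to avoid $\Zcal$.

\begin{definition}
A probability measure $\mu$ on $\overline\C$ with $\E(\mu)<\infty$ is \emph{critical} if $(\CT^\mu+\Phi')^2$ agrees almost everywhere with a function $R$ that is holomorphic in $X\setminus\Ccal$.
\end{definition}

For $h\in C_c^\infty(X\setminus\Ccal)$ put
$$
\D_h(\mu)=\iint\frac{h(z)-h(w)}{z-w}\,\dd\mu(z)\,\dd\mu(w)-2\int\Phi'h\,\dd\mu .
$$

\begin{lemma}\label{lem:weyl}
If $\E(\mu)<\infty$, then $\CT^\mu\in L^2_{\rm loc}(\C)$. If also $\D_h(\mu)=0$ for all $h$, then $\mu$ is critical.
\end{lemma}

\begin{proof}
The integral of $|z-t|^{-1}|w-t|^{-1}$ over $t$ in a compact set is at most a constant times $1+k(z,w)$. This proves the first claim and justifies the use of Fubini's theorem below. The formula $\int(z-t)^{-1}\bar\partial h(t)\,\dd\Leb(t)=\pi h(z)$ and partial fractions give
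$$
\int(\CT^\mu+\Phi')^2\,\bar\partial h\,\dd\Leb=-\pi\D_h(\mu).
$$
Weyl's lemma finishes the proof.
\end{proof}

\begin{proposition}\label{prop:structure}
Let $\mu$ be critical and let $u=\V^\mu+\psi-\ell$. Then $R$ is rational, and $\mu$ has properties (1) and (2) of Theorem~\ref{main}. The function $u$ is continuous on $Y$ and constant along trajectories. From each point of $Y$ there starts a \emph{descending ray}, that is, a path of infinite flat length along which $u$ decreases at unit rate.
\end{proposition}

\begin{proof}
Near a point of $\Ccal$ the function $R$ is integrable, so it has at most a simple pole. Such a pole lies in $\supp\mu$, since $R$ is a square off the support.

Let $a\in\Zcal$. After a rotation, $a=0$. Since $|\Phi'(z)|\ge c/|z|$ near $0$ and $\CT^\mu\in L^2_{\rm loc}$, the mean of $|\CT^\mu/\Phi'|^2$ over the disc with center $z$ and radius $|z|/2$ tends to $0$ as $z\to0$. By the mean value property, $R/(\Phi')^2\to1$ at $0$. Hence $R$ is rational, not identically zero, and has the stated poles.

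In a rectangle of the flat coordinate $x+\ii y=\int\sqrt R\,\dd z$ we have $u_x-\ii u_y=\pm1$ almost everywhere. So $u$ depends only on $x$ and has slope $\pm1$. It is concave, being superharmonic. Thus either $u$ is affine and $\mu$ vanishes on the rectangle, or
\begin{equation}\label{eq:ridge}
u=\text{const}-|x-x_0|,\qquad \dd\mu=\pi^{-1}\dd y\ \text{ on }\{x=x_0\}.
\end{equation}
Away from the critical points, $\supp\mu$ is therefore a union of whole trajectories, and the mass of each is its flat length divided by $\pi$. By (Q2) and (Q3) in the appendix, these trajectories are closed or critical, and there are finitely many of them. As $\mu$ has no atoms, property (2) follows. The function $u$ is continuous because $|\nabla u|=|R|^{1/2}$ is locally in $L^3$.

At a regular point we follow the orthogonal trajectory in a direction in which $u$ decreases. By concavity, $u$ keeps decreasing until we reach a finite critical point $c$, if we ever do. Near $c$, the support is contained in the trajectories that issue from $c$. In each sector between them $u-u(c)=\pm|\re\int_c\sqrt R\,\dd z|$. At least one sign is negative, by the minimum principle, and we continue along the orthogonal trajectory in that sector. The flat metric is complete and the critical points are isolated, so this produces a ray of infinite length.
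\end{proof}

Let $\mu$ be critical. For a regular point $y$ of $\supp\mu$, let $x\mapsto\sigma_y(x)$ be the orthogonal trajectory with $\sigma_y(0)=y$, parametrized by flat length. By concavity and \eqref{eq:ridge},
\begin{equation}\label{eq:line}
u=u(p)-|x|\qquad\text{on the lift of $\sigma_y$ through any }p\in\Pi^{-1}(y).
\end{equation}
In particular $\sigma_y$ meets the support only at $x=0$. Only finitely many orthogonal trajectories end at a finite critical point or pass through $\Ccal$. So, after finitely many $y$ are discarded, each $\sigma_y$ is defined on $\R$ and its lifts are cross-cuts, since $\psi\le u+\ell$. The lines $\sigma_y$ are simple and pairwise disjoint. If the support is parametrized by flat length, then $(x,y)$ are flat coordinates on their union, and $\dd\mu=\dd y/\pi$.

\subsection{S-contours}

\begin{definition}
A nonzero contour $\gamma_0$ is an \emph{S-contour} if $\mu_{\gamma_0}$ is critical and, for $\mu_{\gamma_0}$-almost every $y$, there is $p\in\Pi^{-1}(y)$ with $u_{\gamma_0}(p)=0$ such that the lift of $\sigma_y$ through $p$ has nonzero intersection number with $\gamma_0$. We call such a lift \emph{essential}.
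\end{definition}

An essential lift meets $|\gamma_0|$ only at $p$. So the last condition says that the passages of $\gamma_0$ through $p$ do not cancel.

\begin{proposition}\label{prop:compare}
If $\gamma_0\in\Tcal$ is an S-contour, then \eqref{eq:stability} holds for every $\gamma\in\Tcal$. In particular, $\gamma_0$ is a solution.
\end{proposition}

\begin{proof}
Write $\mu_0,u_0$ and $\mu,u$ for the objects attached to $\gamma_0$ and $\gamma$. The difference $W=u-u_0$ is a function on the sphere. By \eqref{eq:dirichlet} and \eqref{eq:ell},
\begin{equation}\label{eq:deficit}
\I^\phi(\gamma_0)-\I^\phi(\gamma)=\frac1{2\pi}\int|\nabla W|^2\,\dd\Leb+\frac2\pi\int_{\supp\mu_0}W(y)\,\dd y .
\end{equation}

For almost every $y$, the function $W$ is absolutely continuous along $\sigma_y$, and $\sigma_y$ misses the polar set over which $u\ge0$ may fail on $|\gamma|$. An essential lift of $\sigma_y$ meets $|\gamma|$, because $\gamma$ is homologous to $\gamma_0$. At the meeting point $u\ge0$ and $u_0=-|x|$. Hence $W(\sigma_y(x))\ge|x|$ for some $x$.

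Let $s=s(y)\ge0$ be the least such $|x|$, and orient $\sigma_y$ so that $W(\sigma_y(s))\ge s$. These choices can be made measurably. Then
\begin{equation}\label{eq:oneline}
\int_0^s(W_x-2)^2\,\dd x=\int_0^sW_x^2\,\dd x+4s-4W(\sigma_y(s))+4W(y)\le\int_0^sW_x^2\,\dd x+4W(y).
\end{equation}
Let $G$ be the union of the disjoint segments $\sigma_y((0,s(y)))$. On $G$ the gradient of $u_0$ in the flat coordinates is $(-1,0)$. Integrate \eqref{eq:oneline} in $y$, and use \eqref{eq:deficit} and the conformal invariance of the Dirichlet integral. This gives
\begin{equation}\label{eq:strong}
\I^\phi(\gamma_0)-\I^\phi(\gamma)\ge\frac1{2\pi}\int|\nabla W+2\cdot\mathbf 1_G\nabla u_0|^2\,\dd\Leb .
\end{equation}
The vector on the right is $\nabla u+\nabla u_0$ on $G$ and $\nabla u-\nabla u_0$ elsewhere. Since $2\partial_zu=\CT^\mu+\Phi'$ and $2\partial_zu_0=\pm\sqrt R$, we obtain \eqref{eq:stability}.
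\end{proof}

\begin{proposition}\label{prop:unique}
Let $\gamma_0\in\Tcal$ be an S-contour and let $\gamma$ be another solution. Then $\mu_\gamma$ is critical, with the same function $R$. If $\mu_\gamma\ne\mu_{\gamma_0}$, then the three conditions in Theorem~\ref{main}(4) hold.
\end{proposition}

\begin{proof}
We keep the notation of the last proof. The first claim follows from \eqref{eq:stability}. So Proposition~\ref{prop:structure} applies to both measures, and $W$ is continuous. Both sides of \eqref{eq:strong} vanish, and equality holds in \eqref{eq:oneline} for almost every $y$. Thus $\nabla W=-2\cdot\mathbf 1_G\nabla u_0$ and $W(\sigma_y(s(y)))=s(y)$. For almost every $y$, which we call \emph{good}, it follows that on an essential lift of $\sigma_y$
\begin{equation}\label{eq:profile}
u_0=-|x|,\qquad u=-|x-s(y)|.
\end{equation}
In particular $W$ runs from $-s(y)$ to $s(y)$ along the segment $\sigma_y((0,s(y)))$, and is constant on each of the two remaining half-lines. We shall use the following observation twice.
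\begin{itemize}
\item[$(*)$] Let $y$ be good and $0<x_1<s(y)$. No cross-cut can follow an essential lift of $\sigma_y$ for $x\le x_1$ and then stay in $\{u<0\}\cap\{u_0<0\}$.
\end{itemize}
Indeed, such a cross-cut would have nonzero intersection number with $\gamma_0$, and would miss $\gamma$.

Let $S_0$ and $S$ be the supports of $\mu_0$ and $\mu$. The finite graph $S_0\cup S$ divides the sphere into faces, and $W$ is constant on each of its arcs. On each face either $W$ is constant or $\nabla u=-\nabla u_0$. In the second case we call the face \emph{reversed}. Suppose $\mu\ne\mu_0$, so that a reversed face exists. By \eqref{eq:ridge} and \eqref{eq:profile}, each good segment with $s(y)>0$ lies in one reversed face, starts on $S_0$ and ends on $S$. These segments fill the reversed faces up to a null set.

\emph{Step 1: all good segments in a reversed face $H$ have the same length.}
The length $s(y)=-W(y)$ takes finitely many values. Let $s=s(y_1)$ be the largest one in $H$. Then $|W|\le s$ on $H$, and the inequality is strict because $W$ is harmonic and nonconstant there.

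Suppose that another good segment in $H$ has length $s(y_2)<s$. Join the two segments by a path in $H$, and lift it starting on an essential lift of $\sigma_{y_1}$. On the lifted path $u+u_0$ is constant, equal to $-s$ by \eqref{eq:profile}. Hence
\begin{equation}\label{eq:half}
u=\tfrac12(W-s)<0,\qquad u_0=-\tfrac12(W+s)<0 .
\end{equation}
Now continue along $\sigma_{y_2}$ in the direction of increasing $x$. There $u_0$ decreases to $-\infty$, and the maximum of $u$ is $(s(y_2)-s)/2<0$. This contradicts $(*)$.

\emph{Step 2: the residues.}
Let $s_H$ be the common length in $H$. Each boundary arc of $H$ contains endpoints of good segments, so $|W|=s_H$ on $\partial H$. The function equal to $s_H$ on each reversed face $H$, and to $|W|$ elsewhere, is thus continuous and takes finitely many values. It is therefore a constant $s>0$, and $s(y)=s$ for all good $y$.

Let $N$ be the union of the faces on which $W\equiv-s$. By \eqref{eq:profile}, each arc of $S_0$ has $N$ on exactly one side. Conversely, suppose that a boundary arc of $N$ is not in $S_0$. Across it $\nabla u$ changes sign and $\nabla u_0$ does not, so the face on its other side is reversed. The good segments of that face cannot start on the arc, so they end on it. Then $W=s$ there, a contradiction.

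It follows that the function $f$, equal to $-(\CT^{\mu_0}+\Phi')$ on $N$ and to $\CT^{\mu_0}+\Phi'$ on the other faces, extends across all arcs. Since $f^2=R$, it is rational and has no poles in $X$. The residue of $f\,\dd z$ at $a\in\Zcal$ is $-\rho_a$ if $a\in N$, and $\rho_a$ otherwise. The residue theorem and \eqref{eq:sum} give $\sum_{a\in\Zcal\cap N}\rho_a=1/2$.

\emph{Step 3: the covering.}
Take a good segment in a reversed face $H$, and a regular value of $W|_H$ in $(-s,s)$. The corresponding level curve through the segment is a Jordan curve in $H$. Lift it starting on an essential lift of the segment. By \eqref{eq:half}, $u$ and $u_0$ are negative constants on the lifted curve. If it does not close up, it is a proper ray on which $\psi$ is bounded above, contrary to $(*)$. So it is a Jordan curve in $Y$.

Suppose that it bounds a disc. By the minimum principle, both $u$ and $u_0$ are at least their boundary values inside. This is impossible, because $\nabla u=-\nabla u_0\ne0$ on the curve. So this component of $Y$ is not simply connected.
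\end{proof}

\section{Solving the max-min problem}\label{sec:solve}

Fix a class $\Tcal$. We write $C$ for constants that may change from line to line.

Around each $a\in\Zcal$ choose a local coordinate $\ee^{-\xi+\ii\theta}$, such that the discs $D_a=\{\xi\ge0\}\cup\{a\}$ are disjoint and contain no fixed points. If $m_a\ge1$, we choose the coordinate so that $P/Q$ is a positive multiple of its power $-m_a$. On each component of $\Pi^{-1}(D_a\setminus\{a\})$ we then have
\begin{equation}\label{eq:model}
\psi=\alpha_a\ee^{m_a\xi}\cos(m_a\theta)-\xi\re\rho_a-\theta\im\rho_a+c+O(1).
\end{equation}
Here $\alpha_a>0$, the constant $c$ depends on the component and on the determination of $\theta$, and the error is bounded uniformly. We use the circles $\partial D_a$ to define loops.

\subsection{An a priori bound}

Put
$$
r(z)=c_0\prod_{a\in\Zcal}d(z,a)^{m_a+1},\qquad L(z)=\log\frac1{r(z)},
$$
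so that $L=(m_a+1)\xi+O(1)$ in $D_a$. We take $c_0<1/2$ so small that the closed chordal disc of radius $r(z)$ about $z$ contains at most one fixed point, and that the discs $D_a$ are more than $3c_0$ apart. For $p\in Y$ and $r\le r(p)$, let $B(p,r)$ be the lift through $p$ of the open chordal disc of radius $r$ about $\Pi(p)$. The oscillation of $\psi$ on $B(p,r(p))$ is bounded independently of $p$.

A contour is \emph{reduced} if no component of its support lies in $B(p,r(p))$ for one of its own points $p$. Such a component carries a finite chain in a disc, with at most one boundary point. That chain is a cycle, and hence a boundary. Deleting all such components thus preserves the class and does not lower the energy. So the supremum in \eqref{eq:maxmin} may be taken over reduced contours.

We identify measures on $Y$ with their projections when computing $\V$ and $\E$.

\begin{lemma}\label{lem:test}
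Let $\gamma$ be reduced, $p\in|\gamma|$ and $r\le r(p)$. There is a probability measure $\omega_{p,r}$ on $|\gamma|\cap\overline{B(p,r)}$ that gives mass at most $2t/r$ to each chordal disc of radius $t$. The measure $\omega_p=\omega_{p,r(p)}$ satisfies
\begin{equation}\label{eq:test}
\int\psi\,\dd\omega_p\le\psi(p)+C,\qquad \E(\omega_p)\le L(p)+2 .
\end{equation}
\end{lemma}

\begin{proof}
There is a path in $|\gamma|$ from $p$ to $\partial B(p,r)$. Send $t\in[0,r]$ to its first point at distance $t$ from $p$, and push forward normalized Lebesgue measure. The mass bound follows from the triangle inequality. It gives $\V^{\omega_{p,r}}\le\int_0^1\min(1,2t/r)\,\dd t/t\le\log(1/r)+2$.
\end{proof}

Integrating $u_\gamma\ge0$ against a probability measure $\omega$ of finite energy on $|\gamma|$, we get
\begin{equation}\label{eq:ellbound}
\ell_\gamma\le\int\psi\,\dd\omega+\sqrt{\E(\mu_\gamma)\E(\omega)} .
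\end{equation}
To use this, we need points of $|\gamma|$ at which $\psi$ is not too large.

Let $J$ be a set of attractive points, and let $K$ be the complement of the interiors of the discs $D_a$. We attach radial \emph{rays} to $K$ as follows. If $m_a\ge1$, we take the $m_a$ rays $\cos(m_a\theta)=-1$ in $D_a$. If $a$ is attractive and not in $J$, we take the ray $\theta=0$. For $p\in Y$ over a ray, let $p^*$ be the point with $\xi=0$ on the lifted ray through $p$. For $p$ over $K$ put $p^*=p$. Let $\Bcal_J(M)$ be the closed set of all these points $p$ with $\psi(p^*)\le M$.

\begin{lemma}\label{lem:barrier}
Suppose that $2\sum_{a\in J}\rho_a\le1$ and that $\Tcal$ does not collapse onto $J$. Then there is $M$ such that every contour in $\Tcal$ meets $\Bcal_J(M)$.
\end{lemma}

\begin{proof}
Suppose that for every $M$ some contour of $\Tcal$ misses $\Bcal_J(M)$. In this proof, $C$ is independent of $M$.

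\emph{Step 1.} We show that such a contour equals a finite combination of loops at $J$, modulo boundaries and chains in $\{\psi>M-C\}$.

Discard its paths that lie in $\{\psi>M\}$. What remains is a finite chain with boundary in $\{\psi>M\}$, since $\partial\gamma$ lies over $K$. Put it in general position, still off $\Bcal_J(M)$, and cut it along the lifted circles $\partial D_a$ and the lifted rays. The pieces over $K$ lie in $\{\psi>M\}$, and we discard them. If a cut point $p$ is on a ray, extend the adjacent pieces along the ray to $p^*$. The added paths cancel in the sum, and $\psi(p^*)>M$.

We are left with finitely many finite chains, each with boundary in $\{\psi>M\}$. Each lies in a region $A$ over some $D_a$, cut open along the rays. In the coordinates $(\xi,\theta)$, the region $A$ is a half-strip, a half-plane or a half-cylinder.

Any two points of $A\cap\{\psi>M\}$ can be joined in $A\cap\{\psi>M-C\}$. If $m_a=0$, this is because \eqref{eq:model} is affine up to a bounded error. If $m_a\ge1$, move both points at constant $\xi$ to the middle line of the half-strip, and then move along this line in the direction of increasing $\xi$. By \eqref{eq:model}, these moves lower $\psi$ by at most a constant.

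So each of our chains can be replaced by a cycle in $A$. This cycle is a boundary unless $A$ is a half-cylinder. In that case $D_a$ contains no ray and $\rho_a$ is real, because $\phi$ is single-valued on $Y$. If $\rho_a<0$, we push the cycle toward $a$, into $\{\psi>M\}$. If $\rho_a>0$, then $a\in J$ and the cycle is homologous to a multiple of a loop.

\emph{Step 2.} Fix $\gamma\in\Tcal$. By Step 1, for every $M$ there is a finite combination $\sum b_\beta^M\beta$ of loops at $J$ that equals $\gamma$ modulo boundaries and chains in $\{\psi>M\}$. In particular $\partial\gamma=0$. We show that the coefficients stabilize.

There is a half-infinite path in $X$ that avoids the discs $D_a$, $a\in J$, and along which the branches of $\psi$ tend to $-\infty$. If some $m_b\ge1$, take one of the rays in $D_b$. If some $\rho_b\notin\R$, wind around $\partial D_b$ in the appropriate direction. Otherwise \eqref{eq:sum} and the hypothesis on $J$ give an attractive point outside $J$, and we take its ray.

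For a loop $\beta$ at $a\in J$, let $\sigma_\beta$ be the cross-cut that comes radially out of $a$, crosses $\beta$, and then follows the lift of a fixed path in $K$ and of the path just chosen. It meets no other loop at $J$, and $\psi\le\max_\beta\psi+C$ on it. With suitable orientation, $b_\beta^M=\sigma_\beta\cdot\gamma=:b_\beta$ whenever $\max_\beta\psi<M-C$.

The oscillation of $\psi$ on loops is bounded. Hence $\sum b_\beta\beta$ is a contour, and it differs from $\sum b_\beta^M\beta$ by a chain in $\{\psi>M-C\}$. It is therefore homologous to $\gamma$, so $\Tcal$ collapses onto $J$. This is a contradiction.
\end{proof}

\begin{proposition}\label{prop:coercive}
If $\tau(\Tcal)>1$, there are constants $C$ and $\eta>0$ such that every reduced $\gamma\in\Tcal$ satisfies $\I^\phi(\gamma)\le C-\eta\,\E(\mu_\gamma)$.
\end{proposition}

\begin{proof}
Choose $\kappa\in(1,2]$ such that every set $J$ of attractive points with $2\sum_J\rho_a>1$ satisfies $2\sum_J\rho_a\ge\kappa$. We find a probability measure $\omega$ on $|\gamma|$ with
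\begin{equation}\label{eq:goal}
2\int\psi\,\dd\omega+\kappa\,\E(\omega)\le C .
\end{equation}
Then \eqref{eq:ellbound} gives $2\ell_\gamma\le C+\kappa^{-1}\E(\mu_\gamma)$, and the claim follows from \eqref{eq:ell}.

Start with $J=\emptyset$. As long as $2\sum_J\rho_a\le1$, Lemma~\ref{lem:barrier} gives a point $p\in|\gamma|\cap\Bcal_J(M)$, with $M$ independent of $\gamma$. Suppose that $p$ lies over $K$, or over a ray in a disc with $m_a\ge1$. Then $\psi(p)+L(p)\le C$ by \eqref{eq:model}, and $\omega=\omega_p$ satisfies \eqref{eq:goal}. Otherwise $p=p_a$ lies over the ray of an attractive point $a\notin J$, and $\psi(p_a)\le C-\rho_aL(p_a)$. We then add $a$ to $J$ and repeat.

If the first alternative never occurs, we end with a set $J$ such that $2\sum_J\rho_a\ge\kappa$. Put $t_a=\rho_a/\sum_J\rho_b$ and $\omega=\sum_Jt_a\omega_{p_a}$. The projections of the measures $\omega_{p_a}$ are at least $c_0$ apart. So \eqref{eq:test} bounds the left-hand side of \eqref{eq:goal} by
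$$
C+\sum_{a\in J}t_a(\kappa t_a-2\rho_a)L(p_a)\le C. \qedhere
$$
\end{proof}

\subsection{Finding a candidate measure}

In this subsection and the next we assume $\tau(\Tcal)>1$. By Proposition~\ref{prop:coercive}, the supremum $\I^*$ in \eqref{eq:maxmin} is finite. Take reduced contours $\gamma_n\in\Tcal$ with $\I^\phi(\gamma_n)\to\I^*$, and write $\mu_n,\ell_n,u_n$ for their data. The energies $\E(\mu_n)$ are bounded, and so are the $\ell_n$, by \eqref{eq:ell}. Along a subsequence, $\mu_n\to\mu_0$ weakly on $\overline\C$ and $\ell_n\to\ell_0$. By lower semicontinuity,
\begin{equation}\label{eq:limit}
\E(\mu_0)<\infty,\qquad 2\ell_0-\E(\mu_0)\ge\I^* .
\end{equation}
Put $u_0=\V^{\mu_0}+\psi-\ell_0$.

\begin{proposition}
The measure $\mu_0$ is critical.
\end{proposition}

\begin{proof}
Fix $h\in C_c^\infty(X\setminus\Ccal)$. For small real $t$, the map $h_t(z)=z+th(z)$ is a diffeomorphism of $X$, isotopic to the identity with $\Ccal$ fixed. Its lift to $Y$ changes $\phi$ by $t\re(\Phi'h)+O(t^2)$, by the same amount on all sheets. In particular the lift preserves $\Tcal$.

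Choose $t_n\to0$ with $t_n^2\ge\I^*-\I^\phi(\gamma_n)$, all positive or all negative. Write the equilibrium measure of $h_{t_n}(\gamma_n)$ as the image of a measure $\nu_n$ under $h_{t_n}$. Taylor's formula, and \eqref{eq:lower} applied to $\gamma_n$, give
\begin{align*}
\I^*\ge\I^\phi(h_{t_n}(\gamma_n))
&=\E(\nu_n)+2\int\psi_{\gamma_n}\,\dd\nu_n-t_n\re\D_h(\nu_n)+O(t_n^2)\\
&\ge\I^\phi(\gamma_n)+\E(\nu_n-\mu_n)-t_n\re\D_h(\nu_n)+O(t_n^2).
\end{align*}
The error terms depend only on $h$ and $\Phi$. Hence
$$
\E(\nu_n-\mu_n)-t_n\re\D_h(\nu_n)\le Ct_n^2 .
$$
Since $\D_h$ is bounded on probability measures, $\E(\nu_n-\mu_n)\to0$, and so $\nu_n\to\mu_0$ weakly. The kernel $(h(z)-h(w))/(z-w)$ is bounded on $\overline\C\times\overline\C$ and continuous off the diagonal, and $\mu_0$ has no atoms. Therefore $\D_h(\nu_n)\to\D_h(\mu_0)$. Dividing by $|t_n|$ and using both signs, we find $\re\D_h(\mu_0)=0$. Apply this also to $\ii h$, and use Lemma~\ref{lem:weyl}.
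\end{proof}

Proposition~\ref{prop:structure} now applies to $\mu_0$ and $u_0$. The next lemma replaces the Hausdorff limit. It holds uniformly over all sheets.

\begin{lemma}\label{lem:avoid}
For each $\varepsilon>0$ and all large $n$, the contour $\gamma_n$ misses the set $\{u_0\le-\varepsilon(1+L)\}$.
\end{lemma}

\begin{proof}
Otherwise, along a subsequence, there are points $p_n\in|\gamma_n|$ in this set. We may assume that $L(p_n)$ either tends to infinity or stays bounded.

In the first case, $\psi(p_n)\le u_0(p_n)+\ell_0\le\ell_0-\varepsilon L(p_n)$. Then \eqref{eq:test} and \eqref{eq:ellbound} give $\ell_n\le C-\varepsilon L(p_n)+C\sqrt{L(p_n)+2}\to-\infty$. This is a contradiction.

In the second case, the points $\Pi(p_n)$ stay in a compact subset of $X$. The branches of $u_0$ differ by constants, so there is a fixed $r>0$ such that $u_0\le-\varepsilon/2$ on $\overline{B(p_n,r)}$ for all $n$. With the measures $\omega_n=\omega_{p_n,r}$ on $|\gamma_n|$,
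$$
0\le\int u_n\,\dd\omega_n=\int u_0\,\dd\omega_n+\int\V^{\omega_n}\,\dd(\mu_n-\mu_0)+\ell_0-\ell_n .
$$
Replacing the kernel $k$ by $\min(k,T)$ changes $\V^{\omega_n}$ by at most $2\ee^{-T}/r$. For this continuous kernel, the potentials of $\mu_n-\mu_0$ tend to $0$ uniformly. So the middle integral tends to $0$, and we obtain $0\le-\varepsilon/2$, again a contradiction.
\end{proof}

\subsection{Constructing a solution}

\begin{proposition}\label{prop:contour}
Let $\tau(\Tcal)>1$ and $\gamma\in\Tcal$. Replacing finitely many paths of $\gamma$ by finitely many analytic arcs, one can obtain an S-contour $\gamma_0\in\Tcal$ with equilibrium measure $\mu_0$.
\end{proposition}

\begin{proof}
Let $F=\{u_0\ge0\}\subset Y$. The points of $\partial\gamma$ lie on every $\gamma_n$, so they belong to $F$ by Lemma~\ref{lem:avoid}. Write $\gamma=\gamma'+\gamma''$, where $\gamma'$ is finite and $\gamma''$ lies in $\{\psi>\ell_0\}\subset\{u_0>0\}$. Then $\partial\gamma'\subset F$.

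The level set $\{u_0=0\}$ is a locally finite graph made of arcs of trajectories. So $Y$ has a triangulation with piecewise analytic edges in which $F$ is a subcomplex and the points of $\partial\gamma'$ are vertices. We replace $\gamma'$ by a homologous simplicial chain. Let $\mathcal G$ be the dual graph whose vertices are the triangles and whose edges cross the edges not contained in $F$. Paths in $\mathcal G$ give paths in $Y\setminus F$.

\emph{Step 1: every closed or proper bi-infinite path $\sigma$ in $\mathcal G$ has $\sigma\cdot\gamma'=0$.}
Suppose not. We first modify $\sigma$ if it is bi-infinite. Let $u_0\ge-\Lambda$ on $|\gamma'|$, with $\Lambda>0$. The flat metric is complete and $\sigma$ is proper. So there is $T$ such that $\sigma(t)$ is at flat distance more than $\Lambda$ from $|\gamma'|$ for $|t|\ge T$. Replace the two tails by descending rays from $\sigma(\pm T)$. These rays miss $|\gamma'|$: within length $\Lambda$ they cannot reach it, and afterwards $u_0<-\Lambda$ on them. So $\sigma\cdot\gamma'$ is unchanged.

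In either case $\sigma$ is now a cross-cut in $\{u_0<0\}$, with $\sigma\cdot\gamma=\sigma\cdot\gamma'\ne0$. At flat length $t$ along a descending ray we have $u_0\le-t$, and $L\le C(1+t)$ by (Q2). Hence $\sigma\subset\{u_0\le-\varepsilon(1+L)\}$ for some $\varepsilon>0$. But $\sigma$ meets every $\gamma_n$, which contradicts Lemma~\ref{lem:avoid}.

\emph{Step 2: moving $\gamma'$ into $F$.}
Label each oriented edge of $\mathcal G$ by its intersection number with $\gamma'$. Only finitely many labels are nonzero. By Step 1 for closed paths, the labels are the differences of an $\Ab$-valued function $b$ on the triangles. We take $b=0$ on the components of $\mathcal G$ where all labels vanish.

In each of the finitely many other components, delete the edges with nonzero label. This leaves finitely many pieces, and $b$ is constant on each. Every infinite piece contains a proper ray. So by Step 1, $b$ has the same value on all infinite pieces of the component, and we normalize this value to be $0$. Then $b$ is a finite $2$-chain and, with the appropriate sign, $\gamma'-\partial b$ has coefficient zero on every edge not in $F$. Thus
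$$
\gamma_0=(\gamma'-\partial b)+\gamma''
$$
belongs to $\Tcal$ and lies in $F$. It is nonzero, because $\tau(\Tcal)>0$.

\emph{Step 3: $\gamma_0$ is an S-contour.}
Apply \eqref{eq:lower} to $\gamma_0$ with $\mu=\mu_0$, $\ell=\ell_0$ and $\nu=\mu_{\gamma_0}$. Together with \eqref{eq:limit} this gives
$$
\I^*\ge\I^\phi(\gamma_0)\ge2\ell_0-\E(\mu_0)+\E(\mu_{\gamma_0}-\mu_0)\ge\I^*+\E(\mu_{\gamma_0}-\mu_0).
$$
Hence $\mu_{\gamma_0}=\mu_0$, and $\ell_{\gamma_0}=\ell_0$ by \eqref{eq:ell}.

So $\mu_0$-almost every $y$ has a lift $p\in|\gamma_0|$ with $u_0(p)=0$. This point is not on $\gamma''$. Apart from finitely many $y$, it is an interior point of an edge with nonzero coefficient in $\gamma'-\partial b$. By \eqref{eq:ridge}, the set $F$ near $p$ is just the lifted arc of $\supp\mu_0$, so the edge runs along this arc. By \eqref{eq:line}, the lift of $\sigma_y$ through $p$ meets $F$ only at $p$. Its intersection number with $\gamma_0$ is therefore, up to sign, the coefficient of that edge.
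\end{proof}

\subsection{Collapsing classes}

\begin{proposition}\label{prop:collapse}
If $\tau(\Tcal)<1$, the supremum in \eqref{eq:maxmin} is $+\infty$. If $\tau(\Tcal)=1$, then $\Tcal$ contains infinitely many S-contours, made of analytic curves, with distinct equilibrium measures.
\end{proposition}

\begin{proof}
Let $J$ realize the minimum $\tau(\Tcal)$, and let $\gamma\in\Tcal$ be a combination of distinct loops at $J$. By minimality, each point of $J$ carries a loop with nonzero coefficient. If $J=\emptyset$, the class contains the empty contour and there is nothing to prove.

Suppose $\tau<1$. Slide the loops at $a$ to the level $\xi=\Lambda/\rho_a$, with $\Lambda$ large. As $\psi$ is bounded below on $|\gamma|$, we have $\psi\ge-\Lambda-C$ on the new contour. A probability measure with mass $t_a$ on the small circle around $a$ has
$$
\E\ge\sum_Jt_a^2\frac\Lambda{\rho_a}-C\ge\frac{\Lambda}{\sum_J\rho_a}-C .
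$$
So the new contour has energy at least $2\Lambda(\tau^{-1}-1)-C$, which tends to $+\infty$ with $\Lambda$.

Suppose $\tau=1$. The function $g=\psi+\sum_J2\rho_a\,k(\cdot,a)$ is harmonic on $Y$, because $\sum_J2\rho_a=1$. Each loop at $a$ determines a single-valued branch of $g$ on $D_a\setminus\{a\}$. Let $g_a$ be the lowest branch among those determined by the loops of $\gamma$. It equals $\rho_a\xi$ plus a function harmonic at $a$. So for large $t$ the set $\beta_a=\{g_a=t\}$ is an analytic Jordan curve around $a$. Put
$$
u=g-t-2\sum_{a\in J}(g_a-t)^+,\qquad \dd\mu=\frac1\pi|\nabla g_a|\,|\dd z|\ \text{ on }\beta_a,
$$
where $(g_a-t)^+$ is extended by $0$ outside $D_a$. Then $\mu(\beta_a)=2\rho_a$, so $\mu$ is a probability measure. The function $u-\psi$ is bounded on the sphere and has the same Laplacian as $\V^\mu$. Hence $u=\V^\mu+\psi-\ell$ for some constant $\ell$.

Slide every loop of $\gamma$ at $a$ until it lies over $\beta_a$. On the resulting contour $u\ge0$, with equality on the lowest loops. By \eqref{eq:lower}, its equilibrium measure is $\mu$. This measure is critical, since $(2\partial_zu)^2=(2\partial_zg)^2$. The loops are disjoint and have nonzero coefficients, so we have an S-contour. Different values of $t$ give different measures.
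\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{main}]
The case $\tau<1$ is contained in Proposition~\ref{prop:collapse}. Let $\tau\ge1$. Every class contains a contour made of analytic arcs, since each path may be replaced by a nearby piecewise analytic path with the same endpoints. By Propositions~\ref{prop:contour} and~\ref{prop:collapse}, $\Tcal$ therefore contains an S-contour made of analytic arcs. Let $R$ be its rational function.

By Proposition~\ref{prop:compare}, this contour is a solution and (3) holds. By Proposition~\ref{prop:unique}, the equilibrium measure of every solution is critical with the same $R$, and (4) holds. Proposition~\ref{prop:structure} then gives (1) and (2) for every solution. The last assertion follows from Propositions~\ref{prop:collapse} and~\ref{prop:compare}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
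Every loop is a boundary, so a nonzero class has $\tau=+\infty$. Theorem~\ref{main} gives existence, and its part (4) gives uniqueness.
\end{proof}

\appendix
\section{Quadratic differentials}\label{app}

We refer to Strebel's book \cite{Strebel} for the following material. Let $R\not\equiv0$ be rational. The zeros and poles of $-R\,\dd z^2$ on $\overline\C$ are its \emph{critical points}, and zeros and simple poles are called \emph{finite}. Near any other point, $x+\ii y=\int\sqrt R\,\dd z$ is a \emph{flat coordinate}, and $|R|^{1/2}|\dd z|$ is the \emph{flat metric}. \emph{Trajectories} are the maximal curves $x=\text{const}$, and \emph{orthogonal trajectories} are the maximal curves $y=\text{const}$. A trajectory is \emph{critical} if it tends to a finite critical point in both directions.

\begin{enumerate}[(Q1)]
\item At a finite critical point of order $n\ge-1$ there is a local coordinate $w$ with $R\,\dd z^2=w^n\dd w^2$. Exactly $n+2$ trajectories issue from the point, and one orthogonal trajectory issues into each sector between them. In particular, there are finitely many critical trajectories.
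\item Near a pole of order at least $2$, with local coordinate $w$, the flat metric is at least a constant times $|\dd w/w|$. It is therefore complete on the complement of these poles, and on every covering of that complement. A trajectory of finite length is closed or critical.
\item The lengths of closed trajectories are bounded below by a positive constant. Indeed, by the local normal forms, each point of $\overline\C$ has a neighborhood containing either no closed trajectory or, at certain double poles, only closed trajectories of one fixed length. Finitely many such neighborhoods cover the sphere. A closed trajectory contained in none of them has chordal diameter, and hence flat length, bounded below.
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{AS} V.~Alves and G.~L.~F.~Silva, The P\'olya-Tchebotarev problem with semiclassical external fields, arXiv:2403.00719.

\bibitem{Atia} M.~J.~Atia, A.~Mart\'inez-Finkelshtein, P.~Mart\'inez-Gonz\'alez and F.~Thabet, Quadratic differentials and asymptotics of Laguerre polynomials with varying complex parameters, arXiv:1311.0372.

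\bibitem{Bertola} M.~Bertola, The generalized Chebotarev problem in higher genus, arXiv:2508.04661.

\bibitem{BEH} M.~Bertola, B.~Eynard and J.~Harnad, Semiclassical orthogonal polynomials, matrix models and isomonodromic tau functions, \emph{Comm. Math. Phys.} 263 (2006), 401--437.

\bibitem{BT} M.~Bertola and A.~Tovbis, Dirichlet energy and focusing NLS condensates of minimal intensity, arXiv:2412.19373.

\bibitem{Delort} J.-M.~Delort, Existence de nappes de tourbillon en dimension deux, \emph{J. Amer. Math. Soc.} 4 (1991), 553--586.

\bibitem{GR} A.~A.~Gonchar and E.~A.~Rakhmanov, Equilibrium distributions and the rate of rational approximation of analytic functions, \emph{Mat. Sb.} 134(176) (1987), 306--352.

\bibitem{GW} S.~Gupta and M.~Wolf, Meromorphic quadratic differentials with complex residues and spiralling foliations, arXiv:1607.06931.

\bibitem{KS} A.~B.~J.~Kuijlaars and G.~L.~F.~Silva, S-curves in polynomial external fields, \emph{J. Approx. Theory} 191 (2015), 1--37.

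\bibitem{Landkof} N.~S.~Landkof, \emph{Foundations of Modern Potential Theory}, Springer, 1972.

\bibitem{MMT} A.~Mart\'inez-Finkelshtein, P.~Mart\'inez-Gonz\'alez and F.~Thabet, Trajectories of quadratic differentials for Jacobi polynomials with complex parameters, arXiv:1506.03434.

\bibitem{MR} A.~Mart\'inez-Finkelshtein and E.~A.~Rakhmanov, Critical measures, quadratic differentials, and weak limits of zeros of Stieltjes polynomials, \emph{Comm. Math. Phys.} 302 (2011), 53--111.

\bibitem{Nov} S.~P.~Novikov, Multivalued functions and functionals. An analogue of the Morse theory, \emph{Soviet Math. Dokl.} 24 (1981), 222--226.

\bibitem{Polya} G.~P\'olya, Beitrag zur Verallgemeinerung des Verzerrungssatzes auf mehrfach zusammenh\"angende Gebiete III, \emph{Sitzungsber. Preuss. Akad. Wiss.} (1929), 55--62.

\bibitem{Rak} E.~A.~Rakhmanov, Orthogonal polynomials and $S$-curves, \emph{Contemp. Math.} 578 (2012), 195--239.

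\bibitem{ST} E.~B.~Saff and V.~Totik, \emph{Logarithmic Potentials with External Fields}, Springer, 1997.

\bibitem{Stahl} H.~Stahl, Extremal domains associated with an analytic function I, II, \emph{Complex Variables Theory Appl.} 4 (1985), 311--338.

\bibitem{Strebel} K.~Strebel, \emph{Quadratic Differentials}, Springer, 1984.

\end{thebibliography}

\end{document}
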